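\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\QLOCAL}{quantum-\textsf{LOCAL}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\dev}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hO}{\widehat{O}}

\title{Error Reduction and a Complexity Gap\\ for Distributed Quantum Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm that recognizes its own failures can be repeated until it succeeds. In a network, this requires global coordination. Classical local algorithms avoid the difficulty by fixing or redrawing their random bits, but a quantum algorithm has no such bits. We prove two results in the \QLOCAL{} model:
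\begin{itemize}
\item A $t$-round algorithm with locally reported failures and success probability $\gamma$ can be turned into one that runs in $t\cdot\log\frac{n}{\gamma\epsilon}\cdot\tO(\log^2 n)$ rounds and produces the output of a successful run, up to trace distance $\epsilon$.
\item On $d$-dimensional tori, every solvable locally checkable labeling problem has quantum round complexity either $O(\log n)$ or $\Theta(n^{1/d})$.
\end{itemize}
Both follow from a procedure that replaces postselection on commuting local checks by local unitaries. It applies whenever the checks jointly pass with non-negligible probability, or satisfy a condition of local lemma type.
\end{abstract}

\tableofcontents

\section{Introduction}

Error reduction is a basic property of randomized and quantum computation. If an algorithm succeeds with probability $\gamma$ and recognizes its failures, then $O(\gamma^{-1}\log\frac1\epsilon)$ attempts bring its error below $\epsilon$.

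In a network, a node that has seen no failure cannot tell whether another attempt is needed. For classical algorithms in the \LOCAL{} model~\cite{Lin92}, there are two ways around this:
\begin{itemize}
\item \emph{Derandomization}: the random bits are fixed region by region, so that the conditional expectation of the number of failures stays small~\cite{GHK18,RG20}.
\item \emph{Resampling}: the random bits near a failure are drawn again~\cite{MT10,FJY23}.
\end{itemize}
Such tools also explain why some round complexities never occur. For example, on $d$-dimensional tori, a locally checkable labeling problem has classical complexity either $O(\log^* n)$ or $\Omega(n^{1/d})$, where $n$ is the number of nodes~\cite{BHK17,CKP19,CP19}.

Both methods act on a random seed that determines the output locally. Quantum algorithms have no such seed, and they can solve local problems faster than classical ones~\cite{BBC25,BCD26,FLS26}. Hence neither the methods nor the resulting gaps carry over directly.

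\paragraph{The \QLOCAL{} model.}
An instance is a graph $G=(V,E)$ with $n$ nodes, distinct identifiers from $\{1,\dots,\mathrm{poly}(n)\}$, and a classical input at each node. Nodes know $n$. They start with no shared entanglement and no shared randomness. In each round, each node performs an arbitrary quantum operation and sends quantum messages to its neighbors~\cite{GKM09}. Registers have finite dimension, which may grow arbitrarily with $n$. The cost is the number of rounds.

An algorithm has \emph{locally reported failures} if each node $v$ outputs a register $Y_v$ and a bit $F_v$. A run is \emph{successful} if $F_v=0$ for all $v$.

A problem is \emph{locally checkable with radius $r_0$} if an output labeling is valid exactly when every node accepts its labeled radius-$r_0$ neighborhood. It is a \emph{locally checkable labeling} (LCL) problem~\cite{NS95} if, in addition, $r_0$, the degrees and the input and output alphabets are bounded, and validity does not depend on identifiers. Its \emph{quantum complexity} is the number of rounds needed to solve every $n$-node instance with error at most $1/n$.

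We study the following question:
\begin{quote}
\emph{Can the error of a distributed quantum algorithm be reduced without global coordination?}
\end{quote}
We show that it can, on all graphs and with polylogarithmic overhead.

\begin{theorem}[error reduction, informal]\label{thm:informal}
A $t$-round \QLOCAL{} algorithm with locally reported failures and success probability $2^{-\mathrm{polylog}(n)}$ can be converted into a $t\cdot\mathrm{polylog}(n)$-round algorithm whose output is within distance $2^{-\mathrm{polylog}(n)}$ of the output of a successful run.
\end{theorem}

Running many copies in parallel does not achieve this. Different regions would select different copies, and these need not fit together. Nor is it safe to keep the outputs far from a failure and repair the rest. Conditioning on measurement outcomes can create long-range entanglement among the remaining registers, so the repair may need distant information.

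Our second result is the quantum counterpart of the gap on tori. Inputs are allowed and are arbitrary. The tori may be oriented or unoriented.

\begin{theorem}[gap on tori]\label{thm:gap}
Fix $d\ge1$. Every LCL problem that is solvable on all sufficiently large tori $(\mathbb Z/m\mathbb Z)^d$ has quantum complexity either $O(\log n)$ or $\Theta(n^{1/d})$, where $n=m^d$.
\end{theorem}

A gap also holds without any lattice structure.

\begin{theorem}[gap under polynomial growth]\label{thm:growth}
Let $\mathcal G$ be a class of graphs closed under taking induced subgraphs and adding isolated nodes, in which every ball of radius $R$ has $O((R+1)^d)$ nodes. Every LCL problem with quantum complexity $o(n^{1/(2d)})$ on $\mathcal G$ has quantum complexity $\tO(\log^3 n)$ on $\mathcal G$.
\end{theorem}

Throughout, $\tO$ hides factors polynomial in $\log\log n$. To our knowledge, no general error reduction theorem was known for \QLOCAL{}, and neither gap was known in dimension $d\geq 2$.

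\begin{remark}
Our algorithms have small positive error, and we do not claim exact simulation. We also do not know whether $O(\log n)$ is the correct lower end of the gap in Theorem~\ref{thm:gap}. As usual in this model, local computation is not charged.
\end{remark}

\subsection{A postselection lemma in the \QLOCAL{} model}

All three theorems come from one state preparation problem.

A \emph{check system of radius $r\ge1$} on $G$ consists of the following.
\begin{itemize}
\item Each node $v$ has a finite-dimensional space $\mathcal H_v$ with a unit vector $|0\rangle_v$. We write $\psi=\bigotimes_v|0\rangle_v$.
\item Each node $w$ in a set $W\subseteq V$ has an orthogonal projection $P_w$, called a \emph{check}. It acts on a set $S_w$ of nodes within distance $r$ of $w$. The checks commute with each other.
\end{itemize}
For $A\subseteq W$, define
\[
P_A=\prod_{a\in A}P_a,\qquad Z(A)=\|P_A\psi\|^2,\qquad \varphi_A=\frac{P_A\psi}{\sqrt{Z(A)}} .
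\]
Thus $Z(A)$ is the probability that all checks in $A$ pass, and $\varphi_A$ is the state conditioned on this event. Two distinct checks are \emph{adjacent} if their sets $S_w$ intersect. This defines the \emph{dependency graph} on $W$. Let $\Delta$ be its maximum degree, and let $p=\max_w(1-Z(\{w\}))$.

\medskip
\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\underline{Local Postselection}\\[2pt]
\textbf{Input:} a check system, where each $v$ knows $r$, $\mathcal H_v$ and $|0\rangle_v$, and each $w\in W$ also knows $S_w$ and $P_w$; an accuracy $\epsilon\in(0,\frac12)$.\\
\textbf{Output:} a unit vector $\varphi$ with $\|\varphi-\varphi_W\|\le\epsilon$, where node $v$ holds $\mathcal H_v$.
\end{minipage}}
\end{center}

\begin{theorem}[postselection lemma]\label{thm:post}
Local postselection can be solved in \QLOCAL{}
\begin{enumerate}
\item[(a)] in $r\cdot\log\frac{n}{\gamma\epsilon}\cdot\tO(\log^2n)$ rounds, if $Z(W)\ge\gamma$ for a known $\gamma>0$;
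\item[(b)] in $r\cdot\log\frac{n}{\epsilon}\cdot\tO(\log^2n)$ rounds, if $20p(\Delta^2+1)\le1$.
\end{enumerate}
\end{theorem}

Part (a) places no restriction on the graph. In part (b), the probability $Z(W)$ may be exponentially small in $n$. The gap theorems need this second case.

\subsection{Error reduction via the postselection lemma}

\begin{theorem}[formal restatement of Theorem~\ref{thm:informal}]\label{thm:formal}
Let $\mathcal A$ be a $t$-round \QLOCAL{} algorithm with locally reported failures, where $t\ge1$. Suppose that it succeeds with probability at least $\gamma$ on every $n$-node instance of some class. For every $\epsilon\in(0,\frac12)$ there is an algorithm with
\[
t\cdot\log\tfrac{n}{\gamma\epsilon}\cdot\tO(\log^2n)
\]
rounds whose output, on each of these instances, is within trace distance $\epsilon$ of the output of $\mathcal A$ conditioned on success.
\end{theorem}

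\begin{proof}
Defer all measurements, as in Section~\ref{sec:purify}, so that $\mathcal A$ applies a unitary $U$ to a product state $\psi$. For $v\in V$, let
\[
P_v=U^\dagger\,|0\rangle\langle0|_{F_v}\,U .
\]
These projections commute. Each acts within distance $t$ of its node, and the nodes can learn them in $O(t)$ rounds. They form a check system of radius $t$ with $W=V$ and $Z(W)\ge\gamma$.

The vector $U\varphi_W$ is the final state of $\mathcal A$ conditioned on success. Prepare $\varphi$ by Theorem~\ref{thm:post}(a), apply $U$ in $t$ further rounds, and perform the deferred measurements. The trace distance of two pure states is at most their Euclidean distance, and these operations do not increase it.
\end{proof}

For a locally checkable problem, failures can be detected in $r_0$ additional rounds. This gives the following.

\begin{corollary}
If a problem that is locally checkable with radius $r_0\ge1$ can be solved in $t$ quantum rounds with probability $\gamma$, then it can be solved in $(t+r_0)\cdot\log\frac{n}{\gamma\epsilon}\cdot\tO(\log^2n)$ quantum rounds with probability $1-\epsilon$.
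\end{corollary}

In particular, a polynomial lower bound for algorithms with error $1/n$ implies that polylogarithmic-round algorithms have worst-case success probability at most $\exp(-n^{\Omega(1)})$.

\section{Preliminary}

\subsection{Graph and operator notation}\label{sec:purify}

We write $\dist$ for distance in $G$, and $B_R(S)$ for the set of nodes within distance $R$ of a node or set $S$. An operator is \emph{supported} on $S$ if it is the identity on all other nodes. Its operator norm is $\|O\|$. We abbreviate $A\cup\{w\}$ to $A+w$ and put
\[
\ev{O}_A=\langle\varphi_A|O|\varphi_A\rangle .
\]
Since $\psi$ is a product state, expectations in $\psi$ factorize over operators with disjoint supports.

By adding local ancillas and deferring measurements, any $t$-round algorithm can be written as a unitary $U$ applied to a product state $\psi$, followed by local measurements and discarding. Here $U$ alternates unitaries at the nodes with $t$ layers of swaps of message registers along edges. If $O$ is supported on $S$, then $U^\dagger OU$ is supported on $B_t(S)$. It is determined by $O$, by $n$, and by the identifiers, inputs and incident edges of the nodes in $B_t(S)$.

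\subsection{Decay of correlation for checks}

\begin{definition}\label{def:decay}
Let $\rho\ge r$ be an integer and let $\eta,\kappa\in(0,1]$. A check system has \emph{$(\rho,\eta,\kappa)$-decay} if the following hold for all $A\subseteq W$ and $w\in W\setminus A$:
\begin{enumerate}
\item $Z(A+w)\ge\kappa Z(A)$;
\item $|\ev{O}_{A+w}-\ev{O}_A|\le\eta\|O\|$ for every operator $O$ supported outside $B_\rho(w)$.
\end{enumerate}
\end{definition}

The operator $O$ may act on the entire complement of the ball. Unlike strong spatial mixing, the definition never conditions on the values of any registers. It only varies the set of checks.

\subsection{Two standard facts}

The first fact combines Uhlmann's theorem~\cite{Uhl76} with the inequality of Fuchs and van de Graaf~\cite{FG99}.

\begin{lemma}\label{lem:uhlmann}
Let $\xi,\xi'$ be unit vectors and let $S\subseteq V$. Suppose that $|\langle\xi|O|\xi\rangle-\langle\xi'|O|\xi'\rangle|\le\eta\|O\|$ for all $O$ supported outside $S$. Then some unitary $U$ supported on $S$ satisfies $\|U\xi-\xi'\|^2\le\eta$.
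\end{lemma}
\begin{proof}
The reduced states outside $S$ differ by at most $\eta$ in trace norm, so their fidelity is at least $1-\eta/2$. By Uhlmann's theorem, this fidelity is the maximum of $\mathrm{Re}\langle\xi'|U|\xi\rangle$ over unitaries $U$ on $S$. Finally, $\|U\xi-\xi'\|^2=2-2\,\mathrm{Re}\langle\xi'|U|\xi\rangle$.
\end{proof}

The second is the usual induction behind the Lov\'asz local lemma~\cite{EL75}.

\begin{lemma}\label{lem:lll}
If $4p\Delta\le1$ and $p<\frac12$, then $Z(A+w)\ge(1-2p)Z(A)$ for all $A\subseteq W$ and $w\in W\setminus A$.
\end{lemma}
\begin{proof}
The checks commute, so measuring them on $\psi$ defines a classical probability space. Use induction on $|A|$, and let $A'$ be the set of checks in $A$ not adjacent to $w$. Given that $A'$ passes, $w$ fails with probability at most $p$, by independence. Under the same conditioning, $A\setminus A'$ passes with probability at least $(1-2p)^\Delta\ge\frac12$, by induction. Hence, given that $A$ passes, $w$ fails with probability at most $2p$.
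\end{proof}

\subsection{Network decomposition}

An \emph{$(R,\chi,L)$-decomposition} is a partition of $V$ into clusters with the following properties. Each cluster has its own leader, within distance $L$ of all its members. Each cluster has one of $\chi$ colors, and distinct clusters of the same color are at distance greater than $R$.

Ghaffari and Grunau~\cite{GG24} compute, deterministically and in $\tO(\log^2n)$ rounds, a network decomposition with $O(\log n)$ colors and cluster diameter $O(\log n)$. Applying their algorithm to the power graph $G^R$ gives the following.

\begin{lemma}[\cite{GG24}]\label{lem:nd}
For every integer $R\ge1$, an $(R,O(\log n),O(R\log n))$-decomposition can be computed deterministically in $R\cdot\tO(\log^2n)$ rounds.
\end{lemma}

\section{Exposition of the Algorithm: A Single Check}\label{sec:single}

The algorithm imposes the checks one at a time, without measuring them. In this section we explain one step, from $\varphi_A$ to $\varphi_{A+w}$.

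\subsection{Warm-up: The first check}

If $A=\emptyset$, then $\varphi_A=\psi$ and $\varphi_{A+w}$ both equal $|0\rangle$ on every node outside $S_w$. So a unitary on $S_w$ maps the first vector to the second exactly.

For later checks, the state $\varphi_A$ may be entangled along long chains of overlapping checks. Two problems arise. We need a local unitary that approximates the effect of $P_w$, and node $w$ must find it without knowing the distant part of $A$. Decay of correlation solves both problems.

\subsection{Imposing a check by a local rotation}

Given $A$ and $w\in W\setminus A$, put $A_0=A\cap B_{2\rho}(w)$. The \emph{rotation} $U_{A,w}$ is a unitary $U$ supported on $B_\rho(w)$ that minimizes
\[
\|U\varphi_{A_0}-\varphi_{A_0+w}\| .
\]
Both vectors equal $|0\rangle$ on every node outside $B_{2\rho+r}(w)$. Hence $w$ can compute a minimizer from $A_0$ and the part of the check system in that ball.

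\begin{lemma}[accuracy of a rotation]\label{lem:rotation}
If the check system has $(\rho,\eta,\kappa)$-decay, then
\[
\|U_{A,w}\varphi_A-\varphi_{A+w}\|\le2\sqrt{5n\eta/\kappa}.
\]
\end{lemma}

\begin{proof}
Write $U=U_{A,w}$ and $c=\sqrt{Z(A_0)/Z(A_0+w)}$. Then $1\le c\le\kappa^{-1/2}$ and $\varphi_{A_0+w}=cP_w\varphi_{A_0}$. Define
\[
O=(U-cP_w)^\dagger(U-cP_w).
\]
This operator is supported on $B_\rho(w)$, and $\|O\|\le(1+c)^2\le4/\kappa$.

Decay for the pair $(A_0,w)$ and Lemma~\ref{lem:uhlmann} give
\[
\ev{O}_{A_0}=\|U\varphi_{A_0}-\varphi_{A_0+w}\|^2\le\eta .
\]
Now add the checks of $A\setminus A_0$ one at a time. Each such check $a$ has $\dist(a,w)>2\rho$, so $O$ is supported outside $B_\rho(a)$. Each addition therefore changes the expectation of $O$ by at most $4\eta/\kappa$. We obtain
\[
\delta^2:=\|U\varphi_A-cP_w\varphi_A\|^2=\ev{O}_A\le\eta+4n\eta/\kappa\le5n\eta/\kappa .
\]
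Finally, $cP_w\varphi_A=\lambda\varphi_{A+w}$ for some $\lambda>0$. Since $U\varphi_A$ is a unit vector, $|\lambda-1|\le\delta$. Thus $\|U\varphi_A-\varphi_{A+w}\|\le2\delta$.
\end{proof}

\subsection{Where the decay comes from}

Theorem~\ref{thm:post} does not assume decay of correlation. The next two lemmas, proved in Section~\ref{sec:decay}, derive it from the hypotheses. In both, $\eta\in(0,1)$ is arbitrary.

\begin{lemma}[decay from the overall success probability]\label{lem:global}
Suppose that $Z(W)\ge\gamma>0$, and let $k=\lceil6\ln\frac1\gamma+\ln\frac1\eta\rceil$. Then the system has $((4k+3)r,\eta,\gamma)$-decay.
\end{lemma}

\begin{lemma}[decay from the local condition]\label{lem:local}
Suppose that $20p(\Delta^2+1)\le1$, and let $k=\lceil\log_2\frac2\eta\rceil$. Then the system has $((4k+3)r,\eta,\frac12)$-decay.
\end{lemma}

\section{The Main Algorithm: General Case}\label{sec:algorithm}

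The algorithm has a classical phase followed by a quantum phase. We use the standard scheduling of sequential local algorithms by a network decomposition~\cite{GKM17}.

\subsection{The \emph{Scheduling} phase}

Compute a $(2\rho,\chi,L)$-decomposition. Order the checks first by the color of their cluster, then by the identifier of its leader, and then by their own identifier. Let $A_w$ be the set of checks that precede $w$.

In $O(\rho)$ rounds, each $w\in W$ learns $A_w\cap B_{2\rho}(w)$ and the check system in $B_{2\rho+r}(w)$. It computes $U_w=U_{A_w,w}$ and sends a description of this unitary to its leader.

\subsection{The \emph{Rotation} phase}

Each node prepares $|0\rangle_v$. The colors are then processed in increasing order. For each color, all its clusters $C$ do the following in parallel:
\begin{enumerate}
\item The registers $\mathcal H_v$ with $v\in B_\rho(C)$ are sent along shortest paths to the leader of $C$.
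\item The leader applies the unitaries $U_w$ for $w\in C\cap W$, in the chosen order.
\item The registers are sent back to their nodes.
\end{enumerate}
Clusters of the same color are at distance greater than $2\rho$, so the sets $B_\rho(C)$ are disjoint. The routes may overlap, since message size is unrestricted.

\begin{lemma}\label{lem:algorithm}
Suppose that the check system has $(\rho,\eta,\kappa)$-decay with $\eta=\kappa\epsilon^2/(20n^3)$. Given a $(2\rho,\chi,L)$-decomposition, the two phases solve local postselection in $O(\chi(L+\rho))$ rounds.
\end{lemma}

\begin{proof}
Each color takes $O(L+\rho)$ rounds. Let $w_1,\dots,w_q$ be the checks in order. Unitaries from different clusters of one color commute, so the final state is $U_{w_q}\cdots U_{w_1}\psi$. By telescoping and Lemma~\ref{lem:rotation},
\[
\|U_{w_q}\cdots U_{w_1}\psi-\varphi_W\|
\le\sum_{w\in W}\|U_w\varphi_{A_w}-\varphi_{A_w+w}\|
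\le2n\sqrt{5n\eta/\kappa}=\epsilon .\qedhere
\]
\end{proof}

\subsection{Wrapping up (Proof of Theorem~\ref{thm:post})}\label{sec:wrap}

Take $\kappa=\gamma$ in case (a) and $\kappa=\frac12$ in case (b). Set $\eta=\kappa\epsilon^2/(20n^3)$. Lemmas~\ref{lem:global} and~\ref{lem:local} give $(\rho,\eta,\kappa)$-decay with
\[
\rho=O\!\left(r\log\tfrac{n}{\gamma\epsilon}\right)\ \text{ in case (a)},\qquad
\rho=O\!\left(r\log\tfrac{n}{\epsilon}\right)\ \text{ in case (b)}.
\]
Lemma~\ref{lem:nd} supplies a decomposition with $\chi=O(\log n)$ and $L=O(\rho\log n)$ in $\rho\cdot\tO(\log^2n)$ rounds. Lemma~\ref{lem:algorithm} completes the task in $O(\rho\log^2n)$ further rounds. \qed

\section{Related Work and Discussions}

The closest classical results are the derandomization theorem of Ghaffari, Harris and Kuhn~\cite{GHK18} and the perfect simulation theorem of Fu, Jiang and Yin~\cite{FJY23}. The latter reproduces the exact output distribution of a successful run of a classical algorithm, with polylogarithmic overhead. Theorem~\ref{thm:formal} covers quantum algorithms and quantum outputs, but is approximate. The proof of Lemma~\ref{lem:global} uses an observation from~\cite{FJY23}: when overall success is not too unlikely, independence forces most shells around a region to have small failure probability. Coble and Coudron~\cite{CC21} use the same observation for slices of shallow quantum circuits. Feng and Yin~\cite{FY18} combined spatial mixing with network decomposition for classical sampling.

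Preparing a quantum state through local changes to its defining constraints is a known strategy. It has been used for tensor network states~\cite{STV12,GMC16} and for thermal states~\cite{BK19}, under assumptions such as a spectral gap or clustering of correlations. Here the required decay is derived from the success probabilities of the checks.

The quantum local lemma~\cite{AKS12} and its constructive commuting versions~\cite{SCV13,SA15} measure the size of a bad event by its relative rank, that is, by its probability in the maximally mixed state. In Theorem~\ref{thm:post}(b), probabilities refer to a given pure state, and the relative ranks may be close to one.

For LCL problems, d'Amore and Lievonen~\cite{DL26} prove a superlogarithmic gap in \QLOCAL{} on trees. On general graphs, Balliu et al.~\cite{BCD26} simulate $t$ quantum rounds by $\sqrt{nt}\cdot\mathrm{polylog}(n)$ classical rounds. On tori of dimension at least two, that bound does not improve on the diameter. Flin, Li and Suomela~\cite{FLS26} reduce every $O(\log^*n)$-round classical LCL algorithm to $O(1)$ quantum rounds, and we use their theorem in Section~\ref{sec:nets}. Our reduction from a fast algorithm to a local lemma instance follows Chang and Pettie~\cite{CP19}, with the reuse of identifiers from~\cite{CKP19}.

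\paragraph{Discussion of the results.}
The algorithm never fixes a measurement outcome. Each rotation is free to rewrite the whole interior of its ball, and only needs to preserve the reduced state outside it. This is why a weak form of correlation decay suffices.

Two questions remain open. The first is whether the error can be made exactly zero with polylogarithmic overhead in the worst case. In anonymous networks, zero error is known to be a strong restriction for quantum algorithms~\cite{CFG26}. The second is whether some LCL problem on tori has quantum complexity both $\omega(1)$ and $O(\log n)$.

\section{Analysis of Correlation Decay}\label{sec:decay}

Fix $A\subseteq W$ with $Z(A)>0$, a check $w\in W\setminus A$ with $Z(A+w)>0$, and an operator $O$ supported outside $B_\rho(w)$. In both proofs we bound $\ev{O}_{A+w}-\ev{O}_A$ by expressing it as one expectation in two copies of the system. This is the method of duplicated variables from statistical mechanics~\cite{Gin70}.

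\subsection{Cancellation between two copies}

Give each node two copies of its space, and let $\dev{\cdot}$ denote expectation in $\psi\otimes\psi$. Define
\[
\hP_a=P_a\otimes P_a,\qquad
\hP_S=\prod_{a\in S}\hP_a,\qquad
\hO=O\otimes I,\qquad
Y=P_w\otimes I-I\otimes P_w .
\]
The operator $Y$ commutes with every $\hP_a$ and with $\hO$, and $\|Y\|\le1$. Expanding $Y$ gives
\begin{equation}\label{eq:D}
\mathcal D:=\dev{Y\,\hP_A\,\hO\,\hP_A}
=Z(A)\,Z(A+w)\,\bigl(\ev{O}_{A+w}-\ev{O}_A\bigr).
\end{equation}

\begin{lemma}[cancellation]\label{lem:cancel}
Let $S\supseteq S_w$ be a set of nodes. Let $K$ be a polynomial in projections $\hP_a$ with $S_a\subseteq S$, and let $X$ be any operator on the doubled system supported outside $S$. Then $\dev{YKX}=0$.
\end{lemma}

\begin{proof}
The supports are disjoint, so $\dev{YKX}=\dev{YK}\dev{X}$. Exchanging the two copies fixes $\psi\otimes\psi$ and $K$, and changes the sign of $Y$. Hence $\dev{YK}=0$.
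\end{proof}

\subsection{Expansion over shells (Proof of Lemma~\ref{lem:global})}

For every $A\subseteq W$ we have $\gamma\le Z(A)\le1$. This gives the first condition of Definition~\ref{def:decay} with $\kappa=\gamma$.

For the second condition, let $\rho=(4k+3)r$. For $0\le j\le2k$, define
\[
A_j=\{a\in A:\ 2rj\le\dist(w,a)<2r(j+1)\},\qquad Q_j=\hP_{A_j}.
\]
Let $A'$ consist of the remaining checks of $A$, and put $X=\hP_{A'}\hO\hP_{A'}$. The operator $Q_j$ is supported on nodes whose distance from $w$ lies in $[2rj-r,\,2rj+3r)$. The operator $X$ is supported at distance at least $(4k+1)r$. Every $Q_j$ is supported in $B_\rho(w)$, so it commutes with $\hO$ and with $X$. Therefore
\[
\mathcal D=\dev{Y\,Q_0Q_1\cdots Q_{2k}\,X}.
\]

Fix an odd $j$ with $1\le j\le2k-1$. The operators $Y,Q_0,\dots,Q_{j-1}$ are supported at distance less than $2rj+r$ from $w$. The operators $Q_{j+1},\dots,Q_{2k},X$ are supported at distance at least $2rj+r$. By Lemma~\ref{lem:cancel}, the expectation becomes zero if $Q_j$ is replaced by $I$. This remains true after any other factors $Q_i$ have been replaced by $Q_i-I$.

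We may therefore replace $Q_j$ by $Q_j-I$ for each odd $j$ in turn, without changing the expectation. With $\Pi=\prod_{j\text{ odd}}(I-Q_j)$, this gives
\[
\mathcal D=(-1)^k\,\dev{\Pi\cdot Y\,Q_0Q_2\cdots Q_{2k}\,X\cdot\Pi},
\]
because $\Pi$ is a projection that commutes with all the other factors. The odd shells have pairwise disjoint supports, so
\[
|\mathcal D|\le\|O\|\,\dev{\Pi}=\|O\|\prod_{j\text{ odd}}\bigl(1-Z(A_j)^2\bigr).
\]
For the same reason,
\[
\prod_{j\text{ odd}}Z(A_j)=Z\Bigl(\bigcup_{j\text{ odd}}A_j\Bigr)\ge\gamma .
\]
Since $1-z^2\le2\ln\frac1z$ for $0<z\le1$, the $k$ numbers $1-Z(A_j)^2$ sum to at most $2\ln\frac1\gamma$. The inequality of arithmetic and geometric means, together with $k\ge2e\ln\frac1\gamma$, yields
\[
|\mathcal D|\le\|O\|\left(\frac{2\ln(1/\gamma)}{k}\right)^{k}\le e^{-k}\|O\| .
\]
By \eqref{eq:D} and the choice of $k$,
\[
|\ev{O}_{A+w}-\ev{O}_A|\le\gamma^{-2}e^{-k}\|O\|\le\eta\|O\| .
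\]
This proves Lemma~\ref{lem:global}. \qed

\subsection{Expansion over independent failures (Proof of Lemma~\ref{lem:local})}

Put $\Lambda=\Delta^2+1$, so that $p\Lambda\le\frac1{20}$. Lemma~\ref{lem:lll} applies and gives the first condition of Definition~\ref{def:decay}.

For the second condition, let $\rho=(4k+3)r$. We grow a set of pairwise nonadjacent failed checks, in the manner of Alon's $2$-trees~\cite{Alo91}. In this proof, distances between checks are taken in the dependency graph, and $N(a)$ is the set of neighbors of $a$. At most $\Lambda$ checks lie within distance $2$ of a given check, including the check itself.

Write $\beta_a=I-\hP_a$ and $\beta_T=\prod_{a\in T}\beta_a$. Note that $\dev{\beta_a}\le2p$. For $T,J,R\subseteq A$, define
\[
E(T,J,R)=\dev{Y\,\beta_T\,\hP_J\;\hP_R\,\hO\,\hP_R}.
\]

\paragraph{The recursion.}
We use only triples with the following properties:
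\begin{enumerate}
\item the checks of $T+w$ are pairwise nonadjacent;
\item every check in $J$ is adjacent to a check in $T+w$;
\item every check in $R$ is at distance at least $2$ from $T+w$.
\end{enumerate}
The initial triple is $(\emptyset,\,A\cap N(w),\,A\setminus N(w))$. A triple is a \emph{leaf} if $|T|=k$, or if no check of $R$ is at distance exactly $2$ from $T+w$.

At any other triple, choose the check $a\in R$ of smallest identifier at distance $2$ from $T+w$. Substituting $\hP_a=I-\beta_a$ gives
\begin{equation}\label{eq:rec}
E(T,J,R)=E\bigl(T,\,J,\,R\setminus\{a\}\bigr)
-E\bigl(T+a,\;J\cup(R\cap N(a)),\;R\setminus(N(a)+a)\bigr).
\end{equation}
We call the two branches \emph{dropping} and \emph{adding} $a$. Both preserve the three properties and remove $a$ from $R$, so the recursion terminates.

Identity \eqref{eq:rec} requires that $\hP_a$ and the projections of its neighbors commute with $\hO$. To verify this, observe that the $i$th check added to $T$ is within distance $2i$ of $w$. Thus every check outside $R$, in every triple, is within distance $2k+1$ of $w$. Adjacent checks are within distance $2r$ in $G$. All these checks are therefore supported in $B_{(4k+3)r}(w)$, which is disjoint from the support of $O$. The same fact shows that the initial triple has value $\mathcal D$.

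\paragraph{Leaves with $|T|<k$ vanish.}
At such a leaf, $R$ is at distance at least $3$ from $T+w$. Hence no check in $R$ equals or is adjacent to a check in $(T+w)\cup J$. The support of $\hP_R\hO\hP_R$ is then disjoint from the sets $S_a$ with $a\in(T+w)\cup J$. Lemma~\ref{lem:cancel} gives $E(T,J,R)=0$.

\paragraph{Leaves with $|T|=k$ are small.}
The projection $\beta_T$ commutes with all factors in $E(T,J,R)$, so
\[
E(T,J,R)=\dev{\beta_T\hP_R\cdot Y\hP_J\hO\cdot\beta_T\hP_R}.
\]
Properties 1 and 3 now give
\[
|E(T,J,R)|\le\|O\|\,\dev{\beta_T\hP_R}\le\|O\|\,(2p)^k\,Z(R)^2 .
\]
Every check in $A\setminus R$ is within distance $2$ of $T+w$, so $|A\setminus R|\le(k+1)\Lambda$. By Lemma~\ref{lem:lll} and the inequality $(1-2p)^{-1}\le e^{4p}$,
\[
Z(R)^2\le(1-2p)^{-2(k+1)\Lambda}\,Z(A)^2\le e^{0.4(k+1)}Z(A)^2 .
\]

\paragraph{Counting the leaves.}
Consider the path to a leaf with $|T|=k$. Each check dropped or added along it is within distance $2$ of $w$ or of one of the first $k-1$ added checks. No check is processed twice, so the path has at most $k\Lambda$ steps. The positions of the $k$ additions determine the path. Hence there are at most $\binom{k\Lambda}{k}\le(e\Lambda)^k$ such leaves.

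Summing over the leaves, we obtain
\[
|\mathcal D|\le e^{0.4}\bigl(2e^{1.4}p\Lambda\bigr)^k\,Z(A)^2\,\|O\|\le e^{0.4}\,2^{-k}\,Z(A)^2\,\|O\|,
\]
since $e^{1.4}/10<\frac12$. Finally, $Z(A+w)\ge0.9\,Z(A)$, so \eqref{eq:D} gives
\[
|\ev{O}_{A+w}-\ev{O}_A|\le2\cdot2^{-k}\|O\|\le\eta\|O\| .
\]
This proves Lemma~\ref{lem:local}. \qed

\section{Analysis of the Complexity Gaps}

We use two results on graphs of bounded degree.
\begin{itemize}
\item A maximal independent set, and a proper coloring with one more color than the maximum degree, can be computed deterministically in $O(\log^*n)$ rounds~\cite{Lin92,GPS88}.
\item Every LCL problem solvable in $O(\log^*n)$ classical rounds is solvable in $O(1)$ \QLOCAL{} rounds with high probability~\cite[Result 5]{FLS26}.
\end{itemize}
On a graph with at most $n$ nodes, the error in the second result can be made at most $n^{-3}$. To do so, run the algorithm as if the graph were padded with isolated nodes to size $n^3$.

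\subsection{Decomposition of a torus}\label{sec:nets}

In a $d$-dimensional torus, a ball of radius $s$ contains at most
\begin{equation}\label{eq:pack}
(1+2s/q)^d
\end{equation}
nodes with pairwise distances at least $q$. Indeed, lift these nodes to an $\ell_1$-ball of radius $s$ in $\mathbb R^d$. The open balls of radius $q/2$ around them are disjoint and lie in a ball of radius $s+q/2$.

\begin{lemma}\label{lem:torusnd}
Fix $d$, and let $1\le R\le n$. On a $d$-dimensional torus, an $(R,O(1),O(R))$-decomposition can be computed in $O(R)$ quantum rounds, with error at most $n^{-2}$.
\end{lemma}

\begin{proof}
Let $h=\lceil\log_2R\rceil$ and $V_0=V$. For $i=1,\dots,h$, join the nodes of $V_{i-1}$ that are within distance $2^i$, and let $V_i$ be a maximal independent set of this graph. The nodes of $V_{i-1}$ have pairwise distances at least $2^{i-1}$, so the graph has degree at most $5^d$ by \eqref{eq:pack}. One of its rounds can be simulated in $O(2^i)$ rounds of the torus.

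Every node is within distance $2^{h+1}$ of $V_h$. Assign it to a nearest node of $V_h$, breaking ties by identifier, and take the resulting sets as clusters. Clusters within distance $R$ of each other have leaders within distance $5\cdot2^h$. The graph joining all such pairs of leaders has degree at most $11^d$. Color it properly with $11^d+1$ colors.

We have solved $h+1\le n$ bounded-degree problems, each in $O(1)$ simulated quantum rounds and with error at most $n^{-3}$. The total time is $O(\sum_{i\le h}2^i)=O(R)$.
\end{proof}

\subsection{Speedup on tori (Proof of Theorem~\ref{thm:gap})}

We prove that a fast algorithm for a single large torus is enough.

\begin{lemma}\label{lem:speedup}
Consider an LCL problem with checking radius $r_0$, and let $M\ge\max\{2000,\,40r_0+65\}$. Suppose that an algorithm $\mathcal A$ solves the problem on the $d$-dimensional torus of side $M$, for all inputs and identifiers, in $t\le M/10$ rounds and with error at most $M^{-d}$. Then the problem has quantum complexity $O(\log n)$ on the tori of side $m\ge M$.
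\end{lemma}

\begin{proof}
Put $N=M^d$, $s=t+r_0+1$ and $R=2s+1$. These are constants, and $4R+1\le M$. Let $G$ be a torus of side $m\ge M$. We may assume that $n=m^d$ is sufficiently large.

\emph{Running $\mathcal A$ on $G$.} In $O(\log^*n)$ rounds, compute a proper coloring of $G^{2R}$ with at most $(4R+1)^d\le N$ colors. Use the colors as identifiers, and tell $\mathcal A$ that the network has $N$ nodes.

Every ball of radius $R$ in $G$ is isomorphic to a ball in the torus of side $M$, and its new identifiers are distinct. Such a ball, with its inputs, identifiers and any port numbers or orientations, extends to a legal $N$-node instance. Thus the execution of $\mathcal A$ on $G$ is well defined. Write it as a unitary $U$ applied to a product state $\psi$.

\emph{The checks.} In $O(\log^*n)$ rounds, compute a maximal independent set $W$ of $G^s$. The balls $B_s(w)$ with $w\in W$ cover $V$. Let $\Gamma_w$ project onto the output labelings that are accepted by every node of $B_s(w)$, and set
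\[
P_w=U^\dagger\Gamma_wU .
\]
The $\Gamma_w$ are diagonal in the output basis, so the $P_w$ commute. Since $s+r_0+t\le2s$, we may take $S_w=B_{2s}(w)$. This is a check system of radius $2s$, which the nodes learn in $O(1)$ rounds.

The failure probability of $P_w$ depends only on the labeled ball $B_R(w)$. That ball occurs in a legal $N$-node instance, on which $\mathcal A$ errs with probability at most $1/N$. Hence $p\le1/N$.

Adjacent checks are within distance $4s$, and the nodes of $W$ have pairwise distances greater than $s$. By \eqref{eq:pack}, $\Delta\le9^d$. Consequently
\[
20p(\Delta^2+1)\le\frac{20(81^d+1)}{2000^d}\le1 .
\]

\emph{Removing the failures.} Take $\epsilon=1/n$. As in Section~\ref{sec:wrap}, Lemma~\ref{lem:local} gives the decay required by Lemma~\ref{lem:algorithm}, with $\rho=O(\log n)$. Compute a $(2\rho,O(1),O(\rho))$-decomposition by Lemma~\ref{lem:torusnd}, and apply Lemma~\ref{lem:algorithm}. In $O(\log n)$ rounds, this prepares a state within distance $\epsilon$ of $\varphi_W$, unless the decomposition fails. In that case the nodes stop at the time limit with arbitrary outputs.

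Now apply $U$ and measure the outputs. The vector $U\varphi_W$ lies in the range of every $\Gamma_w$, so it contains only valid labelings. The total error is at most $\epsilon^2+n^{-2}\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If the hypothesis of Lemma~\ref{lem:speedup} holds for some $M$, the complexity is $O(\log n)$. Otherwise, more than $m/10$ rounds are necessary for every sufficiently large $m$. Gathering the entire instance takes $O(m)$ rounds, so in this case the complexity is $\Theta(m)=\Theta(n^{1/d})$.
\end{proof}

\subsection{Speedup under polynomial growth (Proof of Theorem~\ref{thm:growth})}

Let $\mathcal A$ solve the problem in $t(N)=o(N^{1/(2d)})$ rounds on $N$-node instances, with error at most $1/N$. Put $s=t(N)+r_0+1$. Every ball of radius $2s+2$ in $\mathcal G$ has $o(\sqrt N)$ nodes. Fix $N$ so large that a bound $b$ on the sizes of these balls satisfies $20(b^2+1)\le N$.

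Let $G\in\mathcal G$ have $n$ nodes. In $O(\log^*n)$ rounds, properly color $G^{2s+2}$ with at most $b$ colors. Use the colors as identifiers for $\mathcal A$, with size parameter $N$. For each $v$, the subgraph induced by $B_{s+1}(v)$, padded with isolated nodes, is a legal $N$-node instance in $\mathcal G$. So this execution is well defined, and each node rejects with probability at most $1/N$.

Write the execution as $U\psi$. Let $\Gamma_v$ project onto the output labelings accepted by $v$, and put $P_v=U^\dagger\Gamma_vU$ and $S_v=B_s(v)$. These checks have constant radius, $p\le1/N$ and $\Delta\le b$. Theorem~\ref{thm:post}(b) with $\epsilon=1/n$ prepares their postselected state in $\tO(\log^3n)$ rounds. Applying $U$ and measuring gives a valid labeling with error at most $n^{-2}$. \qed

\end{document}
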